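\documentclass[11pt,a4paper]{article}
\usepackage[top=1in, bottom=1.25in, left=1in, right=1in]{geometry}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[round,comma]{natbib}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\B}{\mathcal{B}}
\newcommand{\vine}{\draw (-1,-1)--(0,0)--(3,-3) (1,-1)--(0,-2) (2,-2)--(1,-3);}

\begin{document}

\title{A short proof of finite generation for\\ infinitely braided Thompson's groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Aroca and Cumplido proved that the infinitely braided Thompson group $BV_{n,r}(H)$ is finitely generated whenever $H\leq \B_n$ is. We give a short proof, directly from the definition, by showing that one labelled braid group and one further element generate $BV_{n,r}(H)$. As a by-product, if $H$ is generated by $d\geq 2$ elements, then $d+1$ elements generate $BV_{n,r}(H)$.

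\medskip
{\footnotesize
\noindent\emph{2020 Mathematics Subject Classification. 20F65, 20F05, 20F36.}

\noindent\emph{Key words. Thompson groups, braid groups, generating sets.}}
\end{abstract}

\section{Introduction}

Our goal in this note is to give a short and self-contained proof of finite generation for the infinitely braided Thompson groups. The first braided Thompson group, $BV_2$, is due to \citet{Brin2,Brin1} and \citet{Dehornoy}. It arises from Thompson's group $V$ when permutations are replaced by braids. \citet{AC} did the same for all the groups $V_{n,r}$ of \citet{Higman}, and also allowed each strand to carry a recursive braid, recorded by a label in a subgroup $H$ of the braid group $\B_n$. The resulting groups are denoted by $BV_{n,r}(H)$, and the main result about them in that article is the following.

\begin{theorem}[Aroca--Cumplido]\label{thm:main}
Let $n\geq 2$ and $r\geq 1$. For every finitely generated subgroup $H$ of $\B_n$, the group $BV_{n,r}(H)$ is finitely generated.
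\end{theorem}

The original proof follows Higman. It uses ribbon braids and an auxiliary tree with three final carets to cut an element into factors that reduce to smaller diagrams, and it treats the labels in a separate step. It is written for $r=1$, and the adaptation to other values of $r$ is left to the reader. A second proof comes from \citet{SW}, who determine all the finiteness properties of $BV_{n,r}(H)$ by means of Brown's criterion and complexes of discs; see also \citet{SZ}. A third method starts from the finite generation of the groups $F_{n,r}$ \citep{Brown} and adds crossings and labels to their generators. It is used by \citet{BBCS} for $BV_2$ and by \citet{Cumplido} for the pure versions of the groups.

\medskip

Our proof needs no ribbons, no complexes and no facts about $F_{n,r}$, and it treats all $n$ and $r$ at once. We consider the labelled braid groups $G_0,G_1,G_2,\dots$ that sit along a spine, together with one shift $t$, and we make two observations: the $G_k$ generate the whole group, and $G_{k+1}\leq\langle G_k,t\rangle$. Each takes a few lines, and together they give
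\[BV_{n,r}(H)=\langle G_0,t\rangle .\]

Both observations have precedents. The first is a braided form of the fact that transpositions generate $V$ \citep[Section~12]{Brin0}, and carrying a caret along a braid is also the idea behind the ribbons of \citet{AC}. The second rests on two identities which, for $BV_2$, are standard; see \citet[Section~2]{BBCS}, especially relations (C3) and (D1). Our contribution is to notice that these two facts alone prove the theorem. They also give a generating set whose size does not depend on $n$ or $r$. For instance, three elements generate $BV_{n,r}(\B_n)$, where \citet{AC} use $2n$ for $r=1$.

\medskip

In Section~\ref{sec:def} we recall the definition of the groups. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}. Section~\ref{sec:small}, which is not needed for that proof, is about the number of generators.

\section{The groups \texorpdfstring{$\boldsymbol{BV_{n,r}(H)}$}{BVnr(H)}}\label{sec:def}

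Fix $n\geq 2$, $r\geq 1$ and $H\leq\B_n$. We describe the groups of \citet{AC} in the notation of labelled braids, as in \citet{SW}.

\subsection{Forests and labelled braids}

A \emph{forest} is an ordered list of $r$ finite full $n$-ary trees. Its leaves are numbered from left to right, starting at $1$. We write $T[i]$ for the forest obtained from $T$ by attaching a \emph{caret}, that is, $n$ children, to the $i$-th leaf. We write $T\subseteq U$ if $U$ is obtained from $T$ by successively attaching carets. Any two forests are contained in a third one, their union.

A \emph{labelled braid} is a braid with an element of $H$ on each strand. Those with $m$ strands form the group $W_m=H^m\rtimes\B_m$, in which braids are stacked from top to bottom and labels are multiplied along the strands. We identify $\B_m$ with the subgroup of \emph{unlabelled} braids, whose labels are all trivial. It is generated by the crossings $\sigma_1,\dots,\sigma_{m-1}$ \citep{Artin}. Let $\lambda_h$ be the trivial braid with label $h$ on the first strand and trivial labels elsewhere. Conjugating $\lambda_h$ by braids moves the label to any strand, so
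\begin{equation}\label{eq:W}
W_m=\langle\,\sigma_1,\dots,\sigma_{m-1},\ \lambda_h\ (h\in S)\,\rangle\qquad\text{whenever } H=\langle S\rangle .
\end{equation}

\subsection{Description of \texorpdfstring{$\boldsymbol{BV_{n,r}(H)}$}{BVnr(H)}}

Consider triples $(T,w,T')$, where $T$ and $T'$ are forests with the same number $m$ of leaves and $w\in W_m$. Suppose that a strand of $w$, with label $h$, joins the $i$-th leaf of $T$ to the $j$-th leaf of $T'$. To \emph{expand} this strand is to pass to the triple $(T[i],w',T'[j])$, where $w'$ is obtained by replacing the strand with a thin tube containing the braid $h$, and labelling all $n$ new strands by $h$. In particular, a strand with trivial label just splits into $n$ parallel strands with trivial labels.

\begin{definition}
The group $BV_{n,r}(H)$ is the set of triples modulo the equivalence relation generated by expansions, with the product
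\[(T,v,T')\,(T',w,T'')=(T,vw,T'').\]
We use the same notation for a triple and for its class.
\end{definition}

By expanding strands we can make either forest of a triple contain any prescribed forest, while the other one only grows. Hence any two elements can be multiplied, and every element has a representative in which \emph{both} forests contain a prescribed one.

\begin{remark}
For completeness, we recall why the product is well defined. Expansions of different strands commute. So for each $U\supseteq T$, exactly one iterated expansion of $(T,w,T')$ has first forest $U$, and similarly on the other side. It follows that equivalent triples have a common iterated expansion, and that the representatives used in a product are determined by the middle forest once it is large enough. Attaching a caret to the middle forest expands a strand of $v$ and its continuation in $w$, with labels $h$ and $h'$, say. The two tubes stack to one tube with braid $hh'$ and labels $hh'$, so the product triple is merely expanded. Thus the product does not depend on the choices, and the group axioms are inherited from the groups $W_m$.
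\end{remark}

\section{Finite generation}\label{sec:fg}

Fix any forest $R_0$ with $m\geq n+2$ leaves. Let $R_{k+1}$ be obtained from $R_k$ by attaching a caret to its last leaf, so that $R_k$ has $m_k=m+k(n-1)$ leaves. Define
\[
[w]_k=(R_k,w,R_k),\qquad G_k=\{[w]_k \mid w\in W_{m_k}\},\qquad t=(R_0[1],1,R_1);
\]
see Figure~\ref{fig:t}. The subgroup $G_k$ is a homomorphic image of $W_{m_k}$. By \eqref{eq:W}, $G_0$ is finitely generated if $H$ is. Therefore Theorem~\ref{thm:main} follows from the next statement.

\begin{theorem}\label{thm:gen}
For every $H\leq\B_n$, the group $BV_{n,r}(H)$ is generated by $G_0$ and $t$.
\end{theorem}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.42,line width=0.7pt]
\begin{scope}
\vine
\node at (1,-5) {$R_0$};
\end{scope}
\begin{scope}[xshift=9cm]
\vine
\draw[blue,very thick] (-1.8,-2)--(-1,-1)--(-0.6,-2);
\node at (1,-5) {$R_0[1]$};
\end{scope}
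\begin{scope}[xshift=18cm]
\vine
\draw[blue,very thick] (2,-4)--(3,-3)--(4,-4);
\node at (1,-5) {$R_1$};
\end{scope}
\end{tikzpicture}
\caption{A choice of $R_0$ for $n=2$ and $r=1$, and the two forests of $t$.}
\label{fig:t}
\end{figure}

\subsection{Proof of Theorem~\ref{thm:gen}}\label{sec:proof}

\begin{lemma}\label{lem:spine}
The subgroups $G_0,G_1,G_2,\dots$ generate $BV_{n,r}(H)$.
\end{lemma}

\begin{proof}
Let $K$ be the subgroup they generate. We show by induction on $k$ that $(T,w,R_k)\in K$ for every forest $T\supseteq R_0$ with $m_k$ leaves and every $w\in W_{m_k}$. For $k=0$ these are the elements of $G_0$. A forest containing $R_0$ with $m_{k+1}$ leaves has the form $T[i]$, where $T\supseteq R_0$ has $m_k$ leaves. Choose $\beta\in\B_{m_k}$ with a strand going from position $i$ to the last position. Expanding this strand gives $(T,\beta,R_k)=(T[i],\beta',R_{k+1})$ for some braid $\beta'$. Hence, for every $w\in W_{m_{k+1}}$,
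\[(T[i],w,R_{k+1})=(T,\beta,R_k)\,[(\beta')^{-1}w]_{k+1}\in K .\]
This completes the induction. Finally, every element has a representative $(T,w,T')$ with $T,T'\supseteq R_0$, and this equals $(T,w,R_k)(T',1,R_k)^{-1}$ for the appropriate $k$.
\end{proof}

\begin{lemma}\label{lem:shift}
For every $k\geq 0$ we have $G_{k+1}\leq\langle G_k,t\rangle$.
\end{lemma}

\begin{proof}
Expanding the last strand gives
\begin{equation}\label{eq:last}
[\lambda_h]_k=[\lambda_h]_{k+1}\quad(h\in H),\qquad [\sigma_i]_k=[\sigma_i]_{k+1}\quad(1\leq i\leq m_k-2),
\end{equation}
and, done $k$ times, $t=(R_k[1],1,R_{k+1})$. For $i\geq 2$, expanding the first strand gives $[\sigma_i]_k=(R_k[1],\sigma_{i+n-1},R_k[1])$, so
\begin{equation}\label{eq:first}
t^{-1}[\sigma_i]_k\,t=[\sigma_{i+n-1}]_{k+1}\qquad(2\leq i\leq m_k-1).
\end{equation}
Thus $\langle G_k,t\rangle$ contains every $[\lambda_h]_{k+1}$, and it contains $[\sigma_j]_{k+1}$ both for $1\leq j\leq m_k-2$ and for $n+1\leq j\leq m_{k+1}-1$. Since $m_k-2\geq n$, no index $j$ is missing. By \eqref{eq:W}, these elements generate $G_{k+1}$.
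\end{proof}

By Lemma~\ref{lem:shift} and induction, $\langle G_0,t\rangle$ contains every $G_k$. By Lemma~\ref{lem:spine}, it is the whole group. This proves Theorem~\ref{thm:gen}, and with it Theorem~\ref{thm:main}.\qed

\bigskip\noindent
\textbf{Example.} Take $n=2$, $r=1$, $H$ trivial and $R_0$ as in Figure~\ref{fig:t}. Then $t$ is the usual generator $x_0$ of Thompson's group $F$. So $BV_2$ is generated by $x_0$ and a copy of $\B_4$.

\subsection{A smaller generating system}\label{sec:small}

Let $\delta=\sigma_1\cdots\sigma_{m-1}\in\B_m$. Its first strand ends in the last position, and the braid relations give $\delta\sigma_i\delta^{-1}=\sigma_{i+1}$ for $1\leq i\leq m-2$.

\begin{corollary}\label{cor:small}
Suppose that $H=\langle h_1,\dots,h_d\rangle$ with $d\geq 2$, where some $h_j$ may be trivial. Then $BV_{n,r}(H)$ is generated by the $d+1$ elements
\[[\sigma_1]_0,\qquad [\lambda_{h_1}\delta]_0,\qquad t\,[\lambda_{h_2}]_0,\qquad [\lambda_{h_j}]_0\quad(3\leq j\leq d).\]
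\end{corollary}

\begin{proof}
Let $K$ be the subgroup they generate. Note that $\lambda_h$ commutes with $\sigma_j$ for $j\geq 2$. Hence $\lambda_{h_1}\delta$ conjugates $\sigma_i$ to $\sigma_{i+1}$ for $1\leq i\leq m-2$. So $K$ contains all the $[\sigma_i]_0$, and then $[\lambda_{h_1}]_0$.

By \eqref{eq:last} we have $[\lambda_{h_2}]_0=[\lambda_{h_2}]_{k+1}$, which commutes with the right-hand side of \eqref{eq:first}. So \eqref{eq:first} still holds with $t\,[\lambda_{h_2}]_0$ in place of $t$. As in Lemma~\ref{lem:shift}, it follows that $K$ contains all the $[\sigma_j]_1$. Expanding the first strand of $\delta$ gives $[\delta]_0=(R_0[1],\delta',R_1)$ with $\delta'$ unlabelled, so $t=[\delta]_0[\delta']_1^{-1}\in K$. Therefore $K$ also contains $[\lambda_{h_2}]_0$, hence all of $G_0$, and Theorem~\ref{thm:gen} applies.
\end{proof}

\begin{remark}
For $n\geq 3$ the bound $d+1$ is attained. The group $\B_n$ contains a non-abelian free group, so its commutator subgroup contains a free group $H$ of rank $d$. Put $A=\mathbb{Z}/(n-1)\mathbb{Z}$ and fix an epimorphism $H\to A^d$. Assign to a triple the sum of the images of its labels in $A^d$, together with the exponent sum of its braid in $A$. An expansion replaces one label by $n$ copies, replaces some crossings by $n$ crossings of the same sign, and inserts a braid of exponent sum zero. So we obtain a homomorphism $BV_{n,r}(H)\to A^{d+1}$, which is onto already on $G_0$. Hence $d$ elements cannot generate $BV_{n,r}(H)$.
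\end{remark}

When $H$ is trivial or cyclic, Corollary~\ref{cor:small} gives three generators, and we do not know whether this is optimal.

\bigskip\noindent
\textbf{Question.} Is $BV_{n,r}(H)$ generated by two elements whenever $H$ is trivial or cyclic?

\end{document}
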